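\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Optimal Weyl-type bounds]{Optimal Weyl-type bounds for eigenvalues of elliptic operators with density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann eigenvalues of $(-\Delta)^m$ with a density on bounded domains of $\R^N$. Colbois and Provenzano conjectured that for $N<2m$ they satisfy a uniform upper bound of the form suggested by Weyl's law. We prove that the conjecture is true if $N$ is even and $N>m$, and false in all other cases. Where it fails, we find the optimal correction, which is a power of a logarithm or an iterated logarithm. We also determine, up to constant factors in the value and in the index, the eigenvalues of each single density and their supremum over all densities with a given distribution function.
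\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain of $\R^N$ and let $\rho$ be a bounded function on $\Omega$ with positive infimum. This paper is about the equation
\begin{equation}\label{problem}
(-\Delta)^mu=\mu\rho u
\end{equation}
with Neumann boundary conditions, which models free strings, membranes, rods and plates of mass density $\rho$. Its eigenvalues are
$$
0=\mu_1[\rho]=\cdots=\mu_d[\rho]<\mu_{d+1}[\rho]\leq\cdots\nearrow+\infty,\qquad d:=\binom{N+m-1}{N}.
$$
Throughout the paper we write
$$
p:=\frac N{2m},\qquad \Lambda[\rho]:=\frac{|\Omega|\,\|\rho\|_{\infty}^p}{\int_\Omega\rho^pdx}\geq1 .
$$
By Weyl's law, $\mu_j[\rho]$ is asymptotic to a constant multiple of $(j/\int_\Omega\rho^pdx)^{1/p}$. We ask when the \emph{Weyl-type bound}
\begin{equation}\label{conj}
\mu_j[\rho]\leq C_{N,m}\left(\frac{j}{\int_\Omega\rho^pdx}\right)^{1/p}
\end{equation}
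holds for all $j$ and $\rho$, and what replaces it when it does not.

For Dirichlet conditions such questions are classical. Krein \cite{krein} found the extremal eigenvalues of a fixed string with given mass and bounded density. Egorov and Kondratiev \cite{ek83,ek96} studied the first Dirichlet eigenvalue under the constraint $\int_\Omega\rho^qdx=1$. For the fixed string it is bounded from above when $q<1/2$ and unbounded when $q\geq1/2$.

For Neumann conditions, Colbois and El Soufi \cite{ce} bounded the eigenvalues of the Laplacian in terms of the mass when $N\geq2$. They used the decomposition by annuli of Grigor'yan, Netrusov and Yau \cite{gny}, which develops the work of Korevaar \cite{korevaar} (see \cite{vinokurov} for recent results on the Laplacian). Colbois and Provenzano \cite{cp} treated all orders and proved that
\begin{align}
\mu_j[\rho]&\leq C_{N,m}\frac{|\Omega|^{1-1/p}}{\int_\Omega\rho\,dx}\,j^{1/p}&&\text{if }N\geq2m,\label{cp1}\\
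\mu_j[\rho]&\leq C_{N,m}\frac{\|\rho\|_\infty^{1/p-1}}{\left(\int_\Omega\rho\,dx\right)^{1/p}}\,j^{1/p}&&\text{if }N<2m.\label{cp2}
\end{align}
Thus \eqref{conj} holds for $N=2m$. They showed that it fails for $N>2m$, and they conjectured that it holds for all $N<2m$. In that range they obtained
\begin{equation}\label{cp3}
\mu_j[\rho]\leq C_{N,m}\left(\frac{j\,\Lambda[\rho]^{1-p}}{\int_\Omega\rho^pdx}\right)^{1/p}.
\end{equation}
We know of no later improvement of \eqref{cp3}.

Our first result decides the conjecture for every pair $(N,m)$. For $N<2m$ we prove (Theorem \ref{thm:weyl}) that
\begin{equation}\label{main}
\mu_j[\rho]\leq C_{N,m}\left(\frac{j\,\Phi(\Lambda[\rho])}{\int_\Omega\rho^pdx}\right)^{1/p},
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(\Lambda):=\begin{cases}
1+\log\Lambda,&N\text{ odd},\\
(1+\log\Lambda)^{1-N/m},&N\text{ even},\ N<m,\\
1+\log(1+\log\Lambda),&N\text{ even},\ N=m,\\
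1,&N\text{ even},\ m<N<2m.
\end{cases}
\end{equation}
Moreover, on every Lipschitz domain, \eqref{main} is sharp up to a constant, simultaneously in $j>d$ and $\Lambda\geq1$ (Theorem \ref{thm:sharp}). Together with \cite{cp} this gives the following picture:

\smallskip
{\it The Weyl-type bound \eqref{conj} holds if and only if $N$ is even and $m<N\leq2m$.}
\smallskip

The first new case in which it holds is $N=4$, $m=3$. The simplest counterexample is the Neumann counterpart of the Dirichlet phenomenon recalled above. If $\rho=\max\{|x|,\varepsilon\}^{-2}$ on $]-1,1[$, Hardy's inequality gives $\mu_2[\rho]\geq1/4$, whereas $\int\sqrt\rho\,dx=2+2|\log\varepsilon|$. For the free plate, $N=m=2$, the conjecture fails only by an iterated logarithm.

Our second result is a bound without correction, valid for all $N<2m$, in terms of the weak $L^p$ quasi-norm (Theorem \ref{thm:weak}):
\begin{equation}\label{weak}
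\mu_j[\rho]\leq C_{N,m}\frac{j^{1/p}}{\|\rho\|_{p,\infty}},\qquad \|\rho\|_{p,\infty}:=\sup_{t>0}t\,|\{\rho>t\}|^{1/p}.
\end{equation}
It implies both \eqref{cp2} and \eqref{cp3}. In Theorem \ref{thm:rearr} we find the best possible bound in terms of the distribution function of $\rho$, for both parities of $N$. In the odd case it reads as follows:

\smallskip
{\it If $N<2m$ is odd and $\Omega$ is Lipschitz, every density has a rearrangement for which the two sides of \eqref{weak} are comparable.}
\smallskip

The upper bounds all come from a third result, which concerns one density at a time. We define an explicit quantity $\Gamma_j[\rho]$ by packing $j$ annuli, and prove that $\mu_j[\rho]\leq C/\Gamma_j[\rho]$ and, on Lipschitz domains, $\mu_{Kj}[\rho]\geq c/\Gamma_j[\rho]$, with constants independent of $j$ and $\rho$ (Theorem \ref{thm:two}). We do not determine the best constants in any of these estimates.

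The parity of $N$ matters for the following reason. If $N$ is even, $\kappa:=m-N/2$ is an integer, and a homogeneous polynomial of degree $\kappa$ can be cut off over a long range of scales at a small cost in energy. If $N$ is odd, there is no such polynomial. This dichotomy, and the one-dimensional problem in the variable $\log|x|$ which appears for even $N$, are known from the work of Birman, Laptev and Solomyak on the negative spectrum of $(-\Delta)^m-\alpha V$; see \cite{bs,bls,solomyak}. For $N<2m$, Nursultanov and Rozenblum \cite{nr} have recently estimated the number of eigenvalues of such operators below a negative level, using coverings by cubes and an Otelbaev function. We combine the polynomial test functions with a covering lemma for annuli, which is a counterpart of the packing theorem of \cite{gny}.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:two} contains the covering lemma and the two-sided bounds. In Subsection \ref{sub:upper} we prove \eqref{main} and \eqref{weak}, and in Subsection \ref{sub:sharp} we construct the counterexamples and show that $\Phi$ is optimal. Section \ref{sec:rearr} deals with densities of prescribed distribution. The Hardy inequality used in the lower bounds is proved in Appendix \ref{app}.

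\section{Preliminaries and notation}\label{sec:pre}

Unless otherwise stated, $N<2m$. The letters $C,c$ denote positive constants, and $K$ positive integers, which depend only on $N$ and $m$ and may change from line to line. The constants $C_\Omega,c_\Omega$ may also depend on $\Omega$. The volume of the unit ball is $\omega_N$.

We always assume that $\Omega$ is a bounded domain for which $H^m(\Omega)\subset L^2(\Omega)$ is compact. As in \cite{cp}, $\mathcal R$ is the set of $\rho\in L^\infty(\Omega)$ with positive essential infimum. Densities are extended by zero to $\R^N$. We set $|D^mu|^2:=\sum_{|\alpha|=m}\frac{m!}{\alpha!}|\partial^\alpha u|^2$; omitting the coefficients, as in \cite{cp}, changes only the constants. The eigenvalues are given by
\begin{equation}\label{minmax}
\mu_j[\rho]=\inf_{\substack{V\subset H^m(\Omega)\\ \dim V=j}}\ \sup_{0\neq u\in V}\frac{\int_\Omega|D^mu|^2dx}{\int_\Omega\rho u^2dx}.
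\end{equation}
In particular, $\mu_{k+1}[\rho]\geq\lambda$ whenever the quotient is at least $\lambda$ on a subspace of codimension at most $k$. If $\Omega$ is Lipschitz, Weyl's law (see \cite[\S\,2]{cp}) gives
\begin{equation}\label{weyl1}
\mu_k[1]\geq c_\Omega k^{1/p}\qquad\text{for all }k>d.
\end{equation}

A \emph{weight} is a bounded measurable function $w\geq0$ on $\R^N$ with bounded support. Its rearrangements are $w^*(s):=\inf\{t\geq0:|\{w>t\}|\leq s\}$ and $w^\#(x):=w^*(\omega_N|x|^N)$. We write $\tilde\rho\sim\rho$ if $\tilde\rho^*=\rho^*$. We shall use Ryff's theorem \cite[Ch.\,2, Theorem 7.5]{bsh}: for every measurable $g\geq0$ on $\Omega$ there is a measure preserving map $\sigma:\Omega\to[0,|\Omega|]$ with $g=g^*\circ\sigma$ almost everywhere.

Given a weight $w$ and $a\in\R^N$, we define a measure on $\R$ by
$$
\nu_{w,a}(I):=\int_{\{x:\,\log|x-a|\in I\}}w(x)|x-a|^{2m-N}dx,
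$$
and we set
$$
\langle w\rangle_a:=\begin{cases}
\displaystyle\sup_{t\in\R}\nu_{w,a}([t,t+1]),&N\text{ odd},\\[2mm]
\displaystyle\inf_{\tau\in\R}\ \sup_{h\geq0}\ (1+h)\,\nu_{w,a}(\{t:|t-\tau|\geq h\}),&N\text{ even},
\end{cases}
\qquad [w]:=\langle w^\#\rangle_0 .
$$
Both quantities are monotone and homogeneous of degree one in $w$. For both parities, intervals of length one have $\nu_{w,a}$-measure at most $\langle w\rangle_a$.

The measure $\nu_{w^\#,0}$ has density $N\omega_NF_w$, where $F_w(t):=e^{2mt}w^*(\omega_Ne^{Nt})$. A change of variables gives
\begin{equation}\label{profile}
\int_{\R^N}w^pdx=N\omega_N\int_\R F_w^pdt,\qquad\|w\|_{p,\infty}=\omega_N^{1/p}\sup F_w .
\end{equation}
Since $w^*$ is non-increasing, $F_w(t)\leq e^{2m}\int_{t-1}^tF_w$. Hence
\begin{equation}\label{weaknorm}
\|w\|_{p,\infty}\leq C[w],\qquad\text{and}\qquad[w]\leq C\|w\|_{p,\infty}\ \text{ if $N$ is odd}.
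\end{equation}

\begin{lemma}\label{lem:rearr}
For every weight $w$ and every $a\in\R^N$ we have $[w]\leq C\langle w\rangle_a$.
\end{lemma}

\begin{proof}
Let $a=0$, $\nu=\nu_{w,0}$ and $t\in\R$. For every $\lambda>0$,
$$
|\{w>\lambda\}|\leq\omega_Ne^{N(t-1)}+\lambda^{-1}\int_{|x|>e^{t-1}}w\,dx .
$$
Therefore $w^*(\omega_Ne^{Nt})\leq Ce^{-Nt}\int_{|x|>e^{t-1}}w\,dx$. As $2m-N\geq1$, this yields
$$
F_w(t)\leq C\int_{t-1}^\infty e^{(2m-N)(t-s)}d\nu(s)\leq C\int_\R e^{-|t-s|}d\nu(s).
$$
For odd $N$ we obtain $F_w\leq C\langle w\rangle_0$, which suffices. For even $N$ we obtain, for all $\tau\in\R$ and $h\geq0$,
$$
\int_{|t-\tau|\geq h}F_w\,dt\leq C\nu(\{s:|s-\tau|\geq h/2\})+Ce^{-h/2}\nu(\R).
$$
Multiply by $1+h$, then take the supremum in $h$ and the infimum in $\tau$.
\end{proof}

\section{Two-sided bounds for a given density}\label{sec:two}

An \emph{annulus} is a set $A=A(a,r,R)=\{x\in\R^N:r<|x-a|<R\}$ with $0\leq r<R<\infty$. Its \emph{double} is $2A:=A(a,r/2,2R)$. If $r=0$ we call $A$ a ball.

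\subsection{A covering lemma for annuli}

The next lemma is purely geometric. Its proof uses a Vitali selection and a hierarchy of nested nets, a standard device in doubling metric spaces.

\begin{lemma}\label{lem:cover}
Let $j\geq1$, $\varepsilon>0$, and let $\F$ be a family of annuli with outer radii at least $\varepsilon$. Assume that $\F$ does not contain $j$ annuli with pairwise disjoint doubles. Then, apart from finitely many points, $\Omega$ is covered by at most $Kj$ annuli which do not belong to $\F$, and no point of $\R^N$ lies in more than $K$ of their doubles.
\end{lemma}

\begin{proof}
{\it Step 1: centres.} If $\F$ contains no ball, one large ball is enough. Otherwise we choose balls $A(x_i,0,s_i)\in\F$ one at a time. At each stage, a ball of $\F$ is available if its double is disjoint from the doubles already chosen. We pick an available ball whose radius is at most twice the infimum of the available radii. The process stops with a set $X$ of fewer than $j$ centres. Let $\delta(y):={\rm dist}(y,X)$.

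If $A(y,0,s)\in\F$, its double meets one of the chosen doubles. For the first such index $i$ we have $s_i\leq2s$, so that $\delta(y)<2s+2s_i\leq6s$. Thus
\begin{equation}\label{light}
A(y,0,s)\notin\F\qquad\text{if }s\leq\delta(y)/6 .
\end{equation}

{\it Step 2: nodes.} Fix $k_0\in\mathbb Z$ such that $2^{k_0+3}<\varepsilon$ and $X$ is $2^{k_0}$-separated, that is, its points are at mutual distance at least $2^{k_0}$. Let $X_k:=X$ for $k\leq k_0$. For $k>k_0$ let $X_k$ be a maximal $2^k$-separated subset of $X_{k-1}$. Every point of $X$ is at distance less than $2^{k+1}$ from $X_k$. Fix $k_1\geq k_0$ with $\delta\leq2^{k_1+3}$ on $\Omega$. A \emph{node} is a pair $(x,k)$ with $k_0\leq k\leq k_1$ and $x\in X_k$. We associate with it the sets
$$
T(x,k):=A(x,2^{k+2},2^{k+4}),\qquad T'(x,k):=\{y\in T(x,k):\delta(y)>2^{k+2}\}.
$$

The balls $A(x,0,2^{k_0+3})$, $x\in X$, are not in $\F$, their doubles have bounded overlap, and they cover $\{0<\delta\leq2^{k_0+2}\}$. We include them in the covering. Any other point $y\in\Omega\setminus X$ satisfies $2^{k+2}<\delta(y)\leq2^{k+3}$ for some $k\in[k_0,k_1]$, and so belongs to some $T'(x,k)$.

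Up to finitely many points, each $T'(x,k)$ is covered by at most $K$ balls of radius $2^{k-1}$ centred in $T'(x,k)$. We call them the \emph{small balls} of the node. They are not in $\F$, by \eqref{light}. A point $y$ in the double of one of them satisfies $2^k<\delta(y)\leq|y-x|<2^{k+5}$. For given $y$ this allows at most five values of $k$ and, since $X_k$ is $2^k$-separated, at most $K$ nodes. Hence the doubles of all the small balls have bounded overlap.

{\it Step 3: crowded nodes.} Call $(x,k)$ \emph{crowded} if there is $z\in X_{k-4}$ with $0<|z-x|<2^{k+6}$. In that case $x$ and $z$ are not both in $X_{k+6}$. So one of them, say $z'$, lies in $X_{k-4}\setminus X_{k+6}$ and satisfies $|z'-x|<2^{k+6}$. A given $z'\in X$ arises in this way for at most ten values of $k$, and for each of them from at most $K$ points $x\in X_k$. Hence there are at most $Kj$ crowded nodes.

We claim that
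\begin{equation}\label{disjoint}
2T(x,k)\cap2T(x',k')=\emptyset\qquad\text{if $x\neq x'$ and neither node is crowded.}
\end{equation}
Suppose that $y$ lies in both sets and that $k'\leq k$. If $k'\geq k-4$, then $x'\in X_{k-4}$ and $|x-x'|<2^{k+6}$, so $(x,k)$ is crowded. If $k'\leq k-5$, then $|y-x'|<2^k$, whence $2^k<|x-x'|<2^{k+5}+2^k$. A point $z\in X_{k-4}$ with $|z-x'|<2^{k-3}$ then shows that $(x,k)$ is crowded. This proves \eqref{disjoint}.

{\it Step 4: merging nodes.} For $k\leq l$ let $T(x,k,l):=A(x,2^{k+2},2^{l+4})$. This annulus is the union of the $T(x,i)$ with $k\leq i\leq l$, and its double is the union of their doubles.

Fix $x\in X$. The levels of the nodes with centre $x$ form an interval of integers, which we scan upwards, starting from $k=k_0$. We \emph{stop} at the first level $l\geq k$ such that $(x,l)$ is crowded or $T(x,k,l)\in\F$. We then keep the annulus $T(x,k,l-1)$ if $l>k$, mark those of $(x,l),\dots,(x,l+3)$ which are nodes, and start again from $k=l+4$ if any levels remain. If we reach the last level $l$ without stopping, we keep $T(x,k,l)$.

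The kept annuli are not in $\F$. Their doubles are pairwise disjoint: for different centres by \eqref{disjoint}, and for the same centre because of the skipped levels. For the same reasons, the members $T(x,k,l)$ of $\F$ which cause a stop at a non-crowded node have pairwise disjoint doubles. So there are fewer than $j$ such stops, and at most $Kj$ stops in all. Consequently there are at most $Kj$ kept annuli and at most $Kj$ marked nodes. If a node $(x,k)$ is not marked, $T(x,k)$ lies in a kept annulus. The kept annuli and the small balls of the marked nodes therefore complete the covering.
\end{proof}

\subsection{Upper and lower bounds}

For $\rho\in\mathcal R$ and $A=A(a,r,R)$ we define
$$
\M(A):=\begin{cases}
\langle\rho\chi_A\rangle_a,&N\text{ odd},\\[1mm]
\displaystyle\sup_{h\geq0}\ (1+h)\int_{re^h<|x-a|<Re^{-h}}\rho(x)|x-a|^{2m-N}dx,&N\text{ even},
\end{cases}
$$
and
$$
\Gamma_j[\rho]:=\sup\Big\{\min_{1\leq i\leq j}\M(A_i):\ 2A_1,\dots,2A_j\text{ pairwise disjoint}\Big\}>0 .
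$$
Note that $\M(A)\leq C\|\rho\|_\infty R^{2m}$. Moreover, there is a measurable partition $A=A'\cup A''$ with
\begin{equation}\label{split}
\langle\rho\chi_{A'}\rangle_a\leq\M(A),\qquad\langle\rho\chi_{A''}\rangle_a\leq\M(A).
\end{equation}
Indeed, for odd $N$ take $A'=A$. For even $N$ cut $A$ at the radius $\sqrt{rR}$, and use $\tau=\log R$ for the outer part and $\tau=\log r$ for the inner part, which is empty if $r=0$.

\begin{thm}\label{thm:two}
Let $N<2m$, $\rho\in\mathcal R$ and $j>d$. Then
\begin{enumerate}[i)]
\item $\mu_j[\rho]\leq C/\Gamma_j[\rho]$;
\item if $\Omega$ is Lipschitz, $\mu_{Kj}[\rho]\geq c_\Omega/\Gamma_j[\rho]$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove $i)$. By \eqref{minmax}, applied to $j$ functions with disjoint supports, it is enough to show the following: if $\M(A)>\lambda>0$, there is $u\in C_c^\infty(2A)$ with
\begin{equation}\label{test}
\int_{\R^N}|D^mu|^2dx<\frac C\lambda\int_\Omega\rho u^2dx .
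\end{equation}
Let $A=A(0,r,R)$ and $\nu=\nu_{\rho\chi_A,0}$. Let $P$ be a monomial of degree $k\leq m-1$, let $\phi\in C_c^\infty(\R)$, and put $u(x)=P(x)\phi(\log|x|)$. Since $D^mP=0$, Leibniz's rule gives $|D^mu|\leq C|x|^{k-m}\sum_{l=1}^m|\phi^{(l)}(\log|x|)|$. Hence
\begin{equation}\label{energy}
\int_{\R^N}|D^mu|^2dx\leq C\sum_{l=1}^m\int_\R e^{(2k+N-2m)t}|\phi^{(l)}(t)|^2dt .
\end{equation}

Let $N$ be odd. There is an interval $[t_1,t_2]\subset[\log r,\log R]$ of length at most one with $\nu([t_1,t_2])>\lambda$. Take $P=1$ and $\phi=1$ on $[t_1,t_2]$, with support in $[t_1-\frac12,t_2+\frac12]$ and $|\phi^{(l)}|\leq C$. As $\frac12<\log2$, we have $u\in C_c^\infty(2A)$. The energy of $u$ is at most $Ce^{(N-2m)t_2}$, while $\int_\Omega\rho u^2dx>\lambda e^{(N-2m)t_2}$. This proves \eqref{test}.

Let $N$ be even. There are $h\geq0$ and a compact interval $[t_1,t_2]\subset[\log r+h,\log R-h]$ with $(1+h)\nu([t_1,t_2])>\lambda$. Take $\phi=1$ on $[t_1,t_2]$, with support in $[t_1-h-\frac12,t_2+h+\frac12]$ and $|\phi^{(l)}|\leq C(1+h)^{-l}$. Let $u_i=x_i^\kappa\phi(\log|x|)$ for $i=1,\dots,N$, where $\kappa=m-N/2\leq m-1$. By \eqref{energy}, each $u_i$ has energy at most $C/(1+h)$. Since $\sum_ix_i^{2\kappa}\geq c|x|^{2m-N}$, we have $\sum_i\int_\Omega\rho u_i^2dx>c\lambda/(1+h)$. So one of the $u_i$ satisfies \eqref{test}. This proves $i)$, and shows in particular that $\Gamma_j[\rho]<\infty$.

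We prove $ii)$. The family $\F=\{A:\M(A)>\Gamma_j[\rho]\}$ satisfies the hypotheses of Lemma \ref{lem:cover}. Hence, up to a finite set,
\begin{equation}\label{cover}
\Omega\subset\bigcup_{i=1}^nA_i,\qquad n\leq Kj,\qquad\M(A_i)\leq\Gamma_j[\rho],\qquad\sum_{i=1}^n\chi_{2A_i}\leq K .
\end{equation}
Let $E:H^m(\Omega)\to H^m(\R^N)$ be a bounded linear extension operator \cite[Ch.\,VI]{stein}. By \eqref{split} and Lemma \ref{lem:hardy}, after imposing at most $4dn$ linear conditions on $u\in H^m(\Omega)$ we have
$$
\int_\Omega\rho u^2dx\leq C\Gamma_j[\rho]\sum_{i=1}^n\int_{2A_i}|D^mEu|^2dx\leq C_\Omega\Gamma_j[\rho]\,\|u\|_{H^m(\Omega)}^2 .
$$
If $u$ is also orthogonal in $L^2(\Omega)$ to the polynomials of degree at most $m-1$, then $\|u\|^2_{H^m(\Omega)}\leq C_\Omega\int_\Omega|D^mu|^2dx$. Thus $\mu_{4dn+d+1}[\rho]\geq c_\Omega/\Gamma_j[\rho]$.
\end{proof}

The covering \eqref{cover} does not need any regularity of $\partial\Omega$. We shall use it in the following form.

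\begin{prop}\label{prop:part}
Let $\rho\in\mathcal R$ and $j>d$. Up to a null set, $\Omega$ is the disjoint union of at most $Kj$ measurable sets $E_i$ such that $|E_i|\leq|\Omega|/j$ and $[\rho\chi_{E_i}]\leq C\Gamma_j[\rho]$.
\end{prop}

\begin{proof}
Split each annulus of \eqref{cover} as in \eqref{split}, intersect the pieces with $\Omega$ and make them disjoint. By monotonicity and Lemma \ref{lem:rearr}, each resulting set $E$ satisfies $[\rho\chi_E]\leq C\Gamma_j[\rho]$. Then divide $E$ into $\lceil j|E|/|\Omega|\rceil$ parts of equal measure. This adds at most $j$ sets in total.
\end{proof}

\section{Weyl-type upper bounds}

\subsection{Upper bounds for \texorpdfstring{$N<2m$}{N<2m}}\label{sub:upper}

We begin with the weak-type bound.

\begin{thm}\label{thm:weak}
Let $N<2m$ and $\rho\in\mathcal R$. Then for all $j\geq1$
$$
\mu_j[\rho]\leq C\,\frac{j^{1/p}}{\|\rho\|_{p,\infty}}.
$$
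\end{thm}

\begin{proof}
We may assume $j>d$. By Proposition \ref{prop:part} and \eqref{weaknorm},
$$
t^p|\{\rho>t\}|=\sum_it^p|\{\rho\chi_{E_i}>t\}|\leq Cj\,\Gamma_j[\rho]^p
$$
for all $t>0$. Now apply Theorem \ref{thm:two} $i)$.
\end{proof}

\begin{rem}\rm
Integrating the distribution function gives $\int_\Omega\rho\,dx\leq\frac1{1-p}\|\rho\|_{p,\infty}^p\|\rho\|_\infty^{1-p}$. So Theorem \ref{thm:weak} implies \eqref{cp2}, and then \eqref{cp3} by H\"older's inequality. It also gives $\mu_j[\rho]\leq C_{N,m,q}|\Omega|^{1/q-1/p}j^{1/p}/\|\rho\|_{L^q(\Omega)}$ for every $0<q<p$.
\end{rem}

The main result of this section is the following.

\begin{thm}\label{thm:weyl}
Let $N<2m$, let $\Phi$ be given by \eqref{Phi}, and let $\rho\in\mathcal R$. Then for all $j\geq1$
$$
\mu_j[\rho]\leq C\left(\frac{j\,\Phi(\Lambda[\rho])}{\int_\Omega\rho^pdx}\right)^{1/p}.
$$
In particular \eqref{conj} holds if $N$ is even and $m<N<2m$.
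\end{thm}

\begin{proof}
{\it Step 1.} Let $w$ be a weight with $[w]\leq1$, $w\leq H$ and $|\{w>0\}|\leq v$, where $vH^p\geq1$. We claim that
\begin{equation}\label{local}
\int_{\R^N}w^pdx\leq C\,\Phi(vH^p).
\end{equation}
We use \eqref{profile}. The values of $t$ with $\omega_Ne^{Nt}<H^{-p}$ contribute $\int_0^{H^{-p}}(w^*)^pds\leq1$ to the integral. Those with $\omega_Ne^{Nt}>v$ contribute nothing. The others form an interval $J$ of length at most $L:=1+\log(vH^p)$.

If $N$ is odd, then $F_w\leq C$ and $\int_JF_w^pdt\leq CL$, as required.

If $N$ is even, there is $\tau$ such that $\int_{|t-\tau|\geq h}F_w\,dt\leq C/(1+h)$ for all $h\geq0$. For $l\geq0$ let $D_l:=\{t:2^l\leq1+|t-\tau|<2^{l+1}\}$. Then $|D_l|=2^{l+1}$ and $\int_{D_l}F_w\,dt\leq C2^{-l}$. H\"older's inequality on each $D_l\cap J$ gives
$$
\int_JF_w^pdt\leq C\sum_{l\geq0}2^{-lp}\min\{2^l,L\}^{1-p}\leq C\sum_{1\leq2^l\leq L}2^{l(1-2p)}+CL^{1-2p}.
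$$
Here $1-2p=1-N/m$. The right-hand side is at most $CL^{1-N/m}$ if $N<m$, at most $C(1+\log L)$ if $N=m$, and at most $C$ if $N>m$. This proves \eqref{local}.

{\it Step 2.} Let $j>d$, let $E_i$ be the sets of Proposition \ref{prop:part}, and let $\gamma=C\Gamma_j[\rho]$ be the bound for $[\rho\chi_{E_i}]$ given there. Put $\Lambda=\Lambda[\rho]$ and
$$
\xi:=\frac1{j\gamma^p}\int_\Omega\rho^pdx .
$$
By Theorem \ref{thm:two} $i)$ it is enough to show that $\xi\leq C\Phi(\Lambda)$, so we may assume $\xi\geq1$. Apply \eqref{local} to $w=\rho\chi_{E_i}/\gamma$ with $H=\|\rho\|_\infty/\gamma$ and $v=|\Omega|/j$. Then $vH^p=\Lambda\xi$, and summing over $i$ gives $\xi\leq C\Phi(\Lambda\xi)$. As a function of $\log\Lambda$, $\Phi$ is $1$-Lipschitz. Therefore
$$
\xi\leq C\Phi(\Lambda)+C\log\xi\leq C\Phi(\Lambda)+\xi/2+C .
$$
Since $\Phi\geq1$, the proof is complete.
\end{proof}

\subsection{Non-existence of Weyl-type bounds and sharpness of \texorpdfstring{$\Phi$}{Phi}}\label{sub:sharp}

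We now show that Theorem \ref{thm:weyl} cannot be improved.

\begin{thm}\label{thm:sharp}
Let $N<2m$ and let $\Omega$ be Lipschitz. For every $j>d$ and every $\Lambda\geq1$ there exists $\rho\in\mathcal R$ with $\Lambda[\rho]\leq\Lambda$ and
$$
\mu_j[\rho]\geq c_\Omega\left(\frac{j\,\Phi(\Lambda)}{\int_\Omega\rho^pdx}\right)^{1/p}.
$$
\end{thm}

\begin{corollary}\label{cor:iff}
Inequality \eqref{conj} holds for all $\Omega$, $\rho$ and $j$ if and only if $N$ is even and $m<N\leq2m$. If $N<2m$, and either $N$ is odd or $N\leq m$, then
$$
\sup\Big\{\mu_{d+1}[\rho]:\rho\in\mathcal R,\ \int_\Omega\rho^pdx=1\Big\}=+\infty
$$
on every Lipschitz domain.
\end{corollary}

The corollary follows from Theorems \ref{thm:weyl} and \ref{thm:sharp} for $N<2m$, and from \cite{cp} for $N\geq2m$. The proof of Theorem \ref{thm:sharp} rests on a converse of Proposition \ref{prop:part}.

\begin{prop}\label{prop:constr}
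Let $\Omega$ be Lipschitz and $\rho\in\mathcal R$. Let $w_1,\dots,w_n$ be weights such that
\begin{equation}\label{dominate}
|\{\rho>t\}|\leq\sum_{i=1}^n|\{w_i>t\}|\qquad\text{for all }t>0.
\end{equation}
Then there exists $\tilde\rho\in\mathcal R$ with $\tilde\rho\sim\rho$ and $\mu_{(2n-1)d+1}[\tilde\rho]\geq c_\Omega/\max_i[w_i]$.
\end{prop}

\begin{proof}
We may assume $\max_i[w_i]=1$. By subdividing a fixed cube contained in $\Omega$, we find $n$ disjoint balls $B(x_i,2R)\subset\Omega$ with $R=c_\Omega n^{-1/N}$. Set
$$
g_i(x):=w_i^\#(x-x_i)\chi_{B(x_i,R)}(x),\qquad\theta:=\max_iw_i^*(\omega_NR^N),\qquad g:=\theta+\sum_{i=1}^ng_i .
$$
Then $\langle g_i\rangle_{x_i}\leq1$, and $\theta\leq CR^{-2m}\leq C_\Omega n^{1/p}$ by \eqref{weaknorm}. We regard $g$ as a function on $\Omega$.

If $t<\theta$, then $\{g>t\}=\Omega$. If $t\geq\theta$, then $\{w_i^\#>t\}\subset B(0,R)$, so $|\{g>t\}|\geq\sum_i|\{w_i>t\}|$. By \eqref{dominate}, $\rho^*\leq g^*$. Write $g=g^*\circ\sigma$ by Ryff's theorem and let $\tilde\rho:=\rho^*\circ\sigma$. Then $\tilde\rho\sim\rho$ and $\tilde\rho\leq g$.

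By Lemma \ref{lem:hardy} with $r=0$, on a subspace $Z\subset H^m(\Omega)$ of codimension at most $nd$ we have
$$
\sum_{i=1}^n\int_\Omega g_iu^2dx\leq C\int_\Omega|D^mu|^2dx .
$$
It remains to bound $\theta\int_\Omega u^2dx$ by $C_\Omega\int_\Omega|D^mu|^2dx$ with at most $(n-1)d$ further linear conditions. If $n\geq2$, this follows from \eqref{weyl1} with $k=(n-1)d+1$. If $n=1$, then $\theta\leq C_\Omega$, and $\theta\leq g_1$ on $B(x_1,R)$. Poincar\'e's inequality then gives, for $u\in Z$,
$$
\theta\int_\Omega u^2dx\leq C_\Omega\theta\int_\Omega|D^mu|^2dx+C_\Omega\theta\int_{B(x_1,R)}u^2dx\leq C_\Omega\int_\Omega|D^mu|^2dx .
$$
The conclusion follows from \eqref{minmax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $n\geq1$ be the largest integer with $(2n-1)d+1\leq j$, so that $j\leq3dn$. Define $R$ by $n\omega_NR^N=|\Omega|$, and put $L:=\frac1N\log\Lambda$. For $t\geq0$ let
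$$
b(t):=\begin{cases}1,&N\text{ odd},\\(1+t)^{-2},&N\text{ even},\end{cases}\qquad\beta(t):=e^{2mt}b(t).
$$
The function $\beta$ is non-decreasing and $1\leq\beta(t)\leq e^{2mt}$. Consider the radially non-increasing weight
$$
w(x):=R^{-2m}\beta\big(\min\{\log(R/|x|),L\}\big)\chi_{B(0,R)}(x).
$$
We have $F_w(\log R-t)=0$ for $t\leq0$, and $F_w(\log R-t)\leq b(t)$ for $t>0$, with equality if $t\leq L$. Hence $[w]\leq C$; for even $N$ take $\tau=\log R$. From $w\geq R^{-2m}$ on $B(0,R)$ and from \eqref{profile} we get
$$
\int_{\R^N}w^pdx\geq\omega_N\max\Big\{1,\int_0^Lb(t)^pdt\Big\}\geq c\,\Phi(\Lambda),
$$
because $b(t)^p$ equals $1$ for odd $N$ and $(1+t)^{-N/m}$ for even $N$.

Take any density on $\Omega$ whose decreasing rearrangement is $s\mapsto w^*(s/n)$. It belongs to $\mathcal R$ and satisfies \eqref{dominate} with $w_1=\cdots=w_n=w$. By Proposition \ref{prop:constr}, it has a rearrangement $\rho$ with $\mu_j[\rho]\geq c_\Omega$. Finally,
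$$
\int_\Omega\rho^pdx=n\int_{\R^N}w^pdx\geq cj\,\Phi(\Lambda),\qquad\Lambda[\rho]\leq\beta(L)^p\leq e^{NL}=\Lambda .
$$
This proves the theorem.
\end{proof}

\section{Optimal bounds for densities with prescribed distribution}\label{sec:rearr}

The best upper bound for $\mu_j[\rho]$ which depends on $\rho$ only through its distribution function is
$$
\mu_j^*[\rho]:=\sup\{\mu_j[\tilde\rho]:\tilde\rho\in\mathcal R,\ \tilde\rho\sim\rho\}.
$$
Let $\Theta_n[\rho]$ be the infimum of $\max_i[w_i]$ over all weights $w_1,\dots,w_n$ which satisfy \eqref{dominate}. This quantity depends only on $\rho^*$, $n$, $N$ and $m$.

\begin{thm}\label{thm:rearr}
Let $N<2m$, let $\Omega$ be Lipschitz and let $\rho\in\mathcal R$. For all $j>d$ and $n\geq1$,
$$
\mu_j^*[\rho]\leq\frac C{\Theta_{Kj}[\rho]},\qquad\mu^*_{(2n-1)d+1}[\rho]\geq\frac{c_\Omega}{\Theta_n[\rho]} .
$$
If $N$ is odd, then for all $j>d$
$$
c_\Omega\frac{j^{1/p}}{\|\rho\|_{p,\infty}}\leq\mu_j^*[\rho]\leq C\frac{j^{1/p}}{\|\rho\|_{p,\infty}} .
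$$
\end{thm}

\begin{proof}
Let $\tilde\rho\sim\rho$. The weights $\tilde\rho\chi_{E_i}$ given by Proposition \ref{prop:part} satisfy \eqref{dominate}. Hence $\Theta_{Kj}[\rho]\leq C\Gamma_j[\tilde\rho]\leq C/\mu_j[\tilde\rho]$, which is the first inequality. The second one follows from Proposition \ref{prop:constr}.

Let $N$ be odd. The weights $w_i(x)=\rho^\#(n^{1/N}x)$ satisfy \eqref{dominate}, so $\Theta_n[\rho]\leq Cn^{-1/p}\|\rho\|_{p,\infty}$ by \eqref{weaknorm}. Choosing $n$ as in the proof of Theorem \ref{thm:sharp} gives the lower bound. The upper bound is Theorem \ref{thm:weak}.
\end{proof}

\begin{rem}\rm
For $N\geq2m$ the bound \eqref{cp1} is already optimal in this sense, by a standard homogenization argument. Divide $\Omega$ into sets of small diameter, and place on each of them a function with the same normalized distribution as $\rho$. As the diameters tend to zero, the resulting densities $\rho_k\sim\rho$ converge weakly$^*$ to the mean value $\bar\rho$ of $\rho$. By compactness, $\int_\Omega(\rho_k-\bar\rho)u^2dx\to0$ uniformly on bounded subsets of $H^m(\Omega)$. Hence, if $\Omega$ is Lipschitz and $j>d$, we get $\mu_j^*[\rho]\geq\mu_j[1]/\bar\rho\geq c_\Omega j^{1/p}/\int_\Omega\rho\,dx$.
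\end{rem}

\appendix

\section{A Hardy inequality on annuli}\label{app}

The following inequality is in the spirit of those used in \cite{bs,bls}. For even $N$, the quantity $\langle w\rangle_a$ is the one in Muckenhoupt's condition \cite{muck} for the Hardy inequality in the variable $\log|x-a|$. We give a full proof because we need a constant independent of the radii, and the precise number of linear conditions.

\begin{lemma}\label{lem:hardy}
Let $N<2m$, let $A=A(a,r,R)$, and let $w$ be a weight which vanishes outside $A$. There is a subspace $Z\subset H^m(B(a,2R))$ such that
$$
\int_Awu^2dx\leq C\langle w\rangle_a\int_{2A}|D^mu|^2dx\qquad\text{for all }u\in Z.
$$
Its codimension is at most $2d$, and at most $d$ if $r=0$.
\end{lemma}

\begin{proof}
By translation, scaling and homogeneity we may assume $a=0$, $R=1$ and $\langle w\rangle_0=1$. Suppose first that $N\geq2$. Recall that $\kappa=m-N/2>0$.

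{\it Step 1: shells.} Let $I:=\{k\in\mathbb Z:k\geq0,\ 2^{-k}\geq r\}$. For $k\in I$ put
$$
S_k:=A(0,2^{-k-1},2^{1-k}),\qquad a_k:=\int_{S_k}w|x|^{2\kappa}dx,\qquad e_k:=\|D^mu\|_{L^2(S_k)} .
$$
The shells $S_k$ cover $A$ and lie in $2A$, and each point belongs to at most two of them. Hence $\sum_ke_k^2\leq2\int_{2A}|D^mu|^2dx$. Also $a_k\leq2$.

If $N$ is even, choose $\tau$ with $\nu_{w,0}(\{|t-\tau|\geq h\})\leq2/(1+h)$ for all $h\geq0$. Let $k_*$ be an element of $I$ nearest to $-\tau/\log2$. On $S_k$ we have $|\log|x|-\tau|\geq(|k-k_*|-\frac32)\log2$, and therefore
\begin{equation}\label{tail}
\sum_{|k-k_*|\geq n}a_k\leq\frac C{n+1}\qquad\text{for all }n\geq0 .
\end{equation}

{\it Step 2: the subspace.} Let $P_k=\sum_{|\alpha|\leq m-1}c_{k,\alpha}x^\alpha$ be the orthogonal projection of $u$ in $L^2(S_k)$ onto the polynomials of degree at most $m-1$. The shells are connected and are dilates of one another. So the Sobolev and Poincar\'e inequalities give
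$$
\sup_{S_k}|u-P_k|\leq C2^{-k\kappa}e_k .
$$
Comparing $P_k$ and $P_{k+1}$ on $S_k\cap S_{k+1}$, and using the equivalence of norms on the space of polynomials, we get
\begin{equation}\label{coeff}
|c_{k+1,\alpha}-c_{k,\alpha}|\leq C2^{-k(\kappa-|\alpha|)}(e_k+e_{k+1}).
\end{equation}
We define $Z$ by one linear condition for each $\alpha$:
\begin{itemize}
\item if $|\alpha|>\kappa$, we require $c_{0,\alpha}=0$;
\item if $|\alpha|=\kappa$, which is possible only for even $N$, we require $c_{k_*,\alpha}=0$;
\item if $|\alpha|<\kappa$, we require $c_{\max I,\alpha}=0$ when $r>0$, and $\lim_{k\to\infty}c_{k,\alpha}=0$ when $r=0$. The limit exists by \eqref{coeff}.
\end{itemize}
Thus $Z$ has codimension at most $d$.

{\it Step 3: the estimate.} Let $u\in Z$, and put
$$
\eta_k:=\sum_{l\in I}2^{-|k-l|/2}e_l,\qquad G_n:=\sum_{l\in I,\ |l-k_*|\leq n}e_l,
$$
with $G_n:=0$ if $N$ is odd. We sum \eqref{coeff} from the index at which the coefficient vanishes. If $|\alpha|\neq\kappa$, then $|\kappa-|\alpha||\geq1/2$, and we obtain $2^{k(\kappa-|\alpha|)}|c_{k,\alpha}|\leq C\eta_k$. If $|\alpha|=\kappa$, we obtain $|c_{k,\alpha}|\leq CG_{|k-k_*|}$. Hence $2^{k\kappa}\sup_{S_k}|u|\leq C(\eta_k+G_{|k-k_*|})$. Since $\int_{S_k}w\,dx\leq C2^{2k\kappa}a_k$, it follows that
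$$
\int_Awu^2dx\leq C\sum_{k\in I}a_k\eta_k^2+C\sum_{k\in I}a_kG_{|k-k_*|}^2 .
$$
The first sum is at most $C\sum_ke_k^2$, by $a_k\leq2$ and Young's inequality for convolutions. For the second sum, note that $G_n$ is non-decreasing and that $\frac1{n+1}=\sum_{i\geq n}\frac1{(i+1)(i+2)}$. Summation by parts, \eqref{tail} and the classical discrete Hardy inequality give
$$
\sum_{k\in I}a_kG_{|k-k_*|}^2\leq C\sum_{n\geq0}\frac{G_n^2}{(n+1)^2}\leq C\sum_{k\in I}e_k^2 .
$$
This proves the lemma for $N\geq2$.

{\it Step 4: the case $N=1$.} We apply the same argument separately to the positive and to the negative halves of the shells. This requires $2d$ conditions. Here $d=m$, and $|\alpha|<\kappa=m-\frac12$ for all the coefficients. If $r=0$, all these conditions follow from the $d$ conditions $u(0)=\cdots=u^{(m-1)}(0)=0$. Indeed, Taylor's formula then gives $|u(x)|\leq C|x|^\kappa\|u^{(m)}\|_{L^2}$. Therefore $c_{k,\alpha}=O(2^{-k(\kappa-|\alpha|)})$ tends to zero on both sides of the origin.
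\end{proof}

\end{document}
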